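\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{parskip}
\usepackage{enumitem}
\setlist{leftmargin=*}
\usepackage{cite}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Simpler Optimal Multiple-Class Encoding Scheme\\
for Graphs of Bounded Hadwiger Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Succinct graph encodings are usually designed for one class of graphs
at a time. Lu [arXiv 2023] showed that a single scheme can be optimal
for all nontrivial quasi-monotone classes of bounded Hadwiger number
at once. The scheme encodes and decodes in deterministic linear time,
knows nothing about the classes, and accepts a coloring, an
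orientation, or a bounded-genus embedding. It answers degree,
adjacency, neighbor-listing, and bounded-distance shortest-path
queries in constant time per output.

We give a simpler proof of the whole theorem. It uses no separator
theorem, no decomposition tree, and no rank or select structure. The
one result it takes from graph minor theory is Mader's linear bound on
the number of edges. Repeated merging of stars yields blocks of equal
size with few neighbors. Each vertex then receives one record, which
serves all queries, and the records are compressed block by block into
a constant number of rectangular arrays.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Single-class encoding schemes}
A line of work going back to Jacobson~\cite{Jacobson} asks for a short
string that determines an unlabeled graph and on which queries can be
answered directly. For a class $\cC$ of graphs, let $\cC_n$ be the set
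of its members with at most $n$ vertices, up to isomorphism.
Logarithms are binary. A function $f$ is \emph{super-additive} if
$f(a)+f(b)\le f(a+b)$ and \emph{continuous} if
$f(n+o(n))=f(n)+o(f(n))$. Following~\cite{HeKL,Lu}, an encoding of the
$n$-vertex graphs of $\cC$ is \emph{$\cC$-succinct} if it has at most
$f(n)+o(f(n))$ bits whenever $f$ is continuous and super-additive and
$\log|\cC_n|\le f(n)+o(f(n))$. A scheme is \emph{$\cC$-optimal} if it
is $\cC$-succinct and both encodes and decodes in deterministic linear
time.

\paragraph{Multiple-class encoding schemes}
A graph lies in many classes, and the smaller ones demand shorter
strings. Lu~\cite{Lu} therefore calls a scheme \emph{$\cF$-optimal},
for a family $\cF$ of classes, if it is $\cC$-optimal for all
$\cC\in\cF$ simultaneously. The encoder is given only the graph.

\paragraph{Concepts for graphs}
Graphs are simple and directed, and an undirected input edge is a pair
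of opposite edges. Walks, paths, and the distance $d_G(u,v)$ respect
directions. Neighbors, degrees, components, and minors refer to the
underlying simple undirected graph. For $U\subseteq V(G)$, let
$N_G(U)$ be the set of vertices outside $U$ with a neighbor in $U$,
and let $N_G[U]=U\cup N_G(U)$. The graph $G(U)$ has vertex set
$N_G[U]$ and contains the edges of $G$ with at least one end in $U$.

The \emph{Hadwiger number} $\eta(G)$ is the order of a largest clique
minor of $G$. Mader~\cite{Mader} proved that for every $h$ there is a
$c$ such that each $k$-vertex graph with Hadwiger number at most $h$
has at most $ck$ edges. Call a graph \emph{sparse} if each of its
$k$-vertex subgraphs has $O(k)$ edges. Thus $\eta(G)=O(1)$ makes every
minor of $G$ sparse. Repeatedly deleting a vertex of minimum degree
takes linear time~\cite{MatulaB}. In a sparse graph it produces a
\emph{greedy order}, in which every vertex has $O(1)$ later neighbors.

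A graph may be \emph{equipped} with an $O(1)$-bit \emph{attribute} on
each vertex and edge, such as a color or an assigned direction. It may
also be equipped with an embedding of genus $O(1)$, given by its
\emph{rotation}, the clockwise order of the edges around each vertex.
Subgraphs inherit the equipment and isomorphisms preserve it.
Information that need not be recovered is dropped before encoding.

\paragraph{Concepts for graph classes}
The following notions are Lu's. A class $\cC$ is \emph{nontrivial} if
$\log|\cC_n|=\Omega(n)$. It is \emph{quasi-monotone} if, for all
$G\in\cC$ and $U\subseteq V(G)$, deleting $O(|N_G(U)|)$ vertices from
some member of $\cC$ gives $G(U)$. It is \emph{slim} if it is
nontrivial and quasi-monotone and its Hadwiger numbers are bounded.
Trees, planar graphs, and $3$-colorable planar graphs are examples;
see~\cite{Lu} for more. From now on $\cF$ is the family of all slim
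classes of possibly equipped graphs.

\paragraph{The optimal multiple-class encoding scheme}
We reprove the main result of~\cite{Lu}. As there, the encoder chooses
a bijective labeling of the vertices, here by $0,\ldots,n-1$, and
queries refer to these labels.

\begin{theorem}[Lu~\cite{Lu}]
\label{thm:main}
For every fixed integer $t\ge1$ there is an $\cF$-optimal encoding
scheme that recovers its input $G$ with its equipment and reports each
of the following from the encoded string in $O(1)$ time:
\begin{enumerate}[label=\emph{Q\arabic*:},ref=Q\arabic*]
\item\label{q:vertex}
the degree, in-degree, out-degree, and attribute of a vertex, and one
of its neighbors, if any;
\item\label{q:edge}
whether $uv$ is an edge and, if so, its attribute and the edges just
before and after it around $u$ and around $v$ in the rotation of the
decoded graph;
\item\label{q:path}
a shortest path from $u$ to $v$, if $d_G(u,v)\le t$.
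\end{enumerate}
It lists the neighbors of $u$ in $O(1+|N_G(u)|)$ time. The scheme uses
no information about any class in $\cF$.
\end{theorem}

\paragraph{Comparing with previous work}
We know of no proof of Theorem~\ref{thm:main} other than Lu's.
Figure~\ref{fig:compare} sets the two side by side. A faster or
stronger separator algorithm, such as that of Bonnet et
al.~\cite{BonnetKLLM}, would affect only the first row of the figure.
Recent encodings that support graph
searches~\cite{ElberfeldKM,Meintrup} still rest on separators and
indexable dictionaries. Several of our ingredients have earlier
sources.
\begin{itemize}
\item
Cutting a graph at two scales and tabulating the smallest pieces is
the method of~\cite{HeKL,AleardiDS,BlellochF}. Tabulating only the
pieces that occur is Lu's idea~\cite{Lu}.
\item
Merging heavy stars of clusters is due to Czygrinow,
Ha\'n\'ckowiak, and Wawrzyniak~\cite{CzygrinowHW}. Levi and
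Ron~\cite{LeviR} keep such clusters small with a separator theorem.
Chang~\cite{Chang} refuses to merge along light links in order to keep
conductance high. We observe that a rule of this kind also keeps
clusters small, in linear time. Bounding the number of distinct
neighborhoods by counting cliques in a minor is standard; see,
e.g.,~\cite{LangerRRS,ReedW}.
\item
Constant-time queries for short paths go back to Kowalik and
Kurowski~\cite{KowalikK}. The directors of~\cite{Lu} are essentially
the distance-representing orientations of Dvo\v{r}\'ak and
Lahiri~\cite{DvorakL}. Our proof of Lemma~\ref{lem:director} is a
self-contained form of the fraternal augmentation of Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NesetrilO}. The way
Lemma~\ref{lem:glue} combines local and global directors is Lu's, with
a shorter proof.
\end{itemize}

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
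\begin{tabular}{|l|p{6.1cm}|p{5.4cm}|}
\hline
task & Lu~\cite{Lu} & this paper\\
\hline
partition & two algorithms of Reed and Wood~\cite{ReedW} and a
separator tree & star merging and sorting\\
\hline
encoding size & inductions on a decomposition tree with two kinds of
leaves & a direct count of code-book entries\\
\hline
labels & fully indexable dictionaries & division with remainder\\
\hline
queries & one recursive string for each query & one record for each
vertex\\
\hline
short paths & enhancers and a coloring of a graph power &
concatenating walks\\
\hline
\end{tabular}
\caption{The components of the two proofs of Theorem~\ref{thm:main}.}
\label{fig:compare}
\end{figure}

\paragraph{Technical overview}
Two observations account for most of the savings. The first is that
succinctness needs far less than a separator theorem provides. To make
the boundary a $1/r$ fraction of a block, we can afford blocks of size
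$2^{O(\log^3r)}$, and Mader's bound alone delivers these. We can even
give all blocks the same size, so that labels become plain array
indices.

The second is that the data structure need not know how blocks are
glued together. We write down a record for every vertex, rename the
vertices locally within each block, and store each distinct small
block of records once. The special behavior near a boundary appears in
the count of these distinct blocks, but never in the storage format or
the query algorithms.

\paragraph{Computation model and road-map}
We work on a word RAM with $\Theta(\log n)$-bit words and the usual
arithmetic. The input is given by adjacency lists. We use the fact
that integer strings can be sorted lexicographically in time linear in
their number, total length, and alphabet size~\cite{AhoHU}. Hidden
constants may depend on $t$ and on the bounds for the Hadwiger number,
the genus, and the attributes. In the analysis of the encoding size
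they may also depend on $\cC$ and $f$. The algorithms are not told the
Hadwiger number or the genus. Section~\ref{sec:encode} builds and
decodes the string and bounds its length. Section~\ref{sec:query}
answers the queries. Section~\ref{sec:conclude} concludes.

\section{The encoding and decoding algorithms}
\label{sec:encode}

Section~\ref{sec:blocks} finds the blocks. Section~\ref{sec:encoding}
turns them into the encoded string, and Section~\ref{sec:decoding}
reads it back.

\subsection{Blocks}
\label{sec:blocks}

For an integer $r\ge2$, let $s(r)=2^{\lceil\log r\rceil^3}$. A set
$P\subseteq V(G)$ is an \emph{$r$-block} of $G$ if
\[
|P|=s(r)\qquad\text{and}\qquad |N_G(P)|\le s(r)/r.
\]
Different blocks are allowed to be adjacent.

\begin{lemma}
\label{lem:blocks}
Let $\eta(G)=O(1)$, $U\subseteq V(G)$, and $r\ge2$. In $O(|N_G[U]|)$
time one can find disjoint $r$-blocks of $G$ inside $U$ that cover all
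but $O(|U|/r+r|N_G(U)|+s(r))$ vertices of $U$.
\end{lemma}

We derive Lemma~\ref{lem:blocks} from the next lemma.

\begin{lemma}
\label{lem:stars}
Let $G$ be an $n$-vertex graph with $\eta(G)=O(1)$, and let $r\ge2$.
In $O(n)$ time one can find a set $B$ of $O(n/r)$ vertices such that
$|N_G[K]|\le2^{O(\log^2r)}$ for every component $K$ of $G-B$.
\end{lemma}

\begin{proof}
Ignore directions. Put the $O(n/r)$ vertices of degree more than $r$
into $B$. We maintain a partition of the other vertices into connected
\emph{clusters}, initially singletons. Let $F$ be the set of edges
between distinct clusters. Repeat the following round.
\begin{enumerate}
\item
Contract the clusters incident to $F$, and compute a greedy order of
the minor formed by them and $F$. Each cluster has at most $a=O(1)$
later neighbors. Each cluster $K$ with a later neighbor \emph{selects}
one to which it sends the most edges of $F$, say $w(K)$ edges. The
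total weight $w=\sum_Kw(K)$ of the selections satisfies
$|F|/a\le w\le|F|$.
\item
If $w\le2n/r$, then add the ends of the $O(n/r)$ edges of $F$ to $B$
and stop.
\item
Cancel the selection of each $K$ with $w(K)<|K|/r$. This loses weight
at most $n/r<w/2$.
\item
Selections point forward in the order, so the remaining ones form a
rooted forest in which each cluster points to its parent. Those made
at odd depths form disjoint stars, as do those made at even depths.
Take the heavier of the two sets, which has weight at least $w/4$, and
merge each of its stars into one cluster.
\end{enumerate}
A completed round removes at least $|F|/(4a)$ edges from $F$. We have
$|F|=O(n)$ initially and $|F|>2n/r$ at the start of each completed
round, so there are $O(\log r)$ rounds. With the clusters incident to
$F$ renumbered consecutively, a round takes $O(|F|+1)$ time by bucket
sorting. The total time is thus $O(n)$.

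At most $r|K_0|$ edges leave the center $K_0$ of a star. By Step~3,
the leaves $K$ of this star have total size
\[
\sum_K|K|\le r\sum_Kw(K)\le r^2|K_0|.
\]
Hence a round multiplies the largest cluster size by at most $1+r^2$,
and the final clusters have $2^{O(\log^2r)}$ vertices. Each component
$K$ of $G-B$ lies in a cluster, and $|N_G[K]|\le(r+1)|K|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Write $s=s(r)$ and $N=N_G$. Apply Lemma~\ref{lem:stars} to $G(U)$ with
$r^2$ in place of $r$, and add $N(U)$ to the resulting set $B$. Then
$|B|=O(|U|/r^2+|N(U)|)$. Each component $K$ of $G(U)-B$ satisfies
$N(K)\subseteq B$ and
\begin{equation}
\label{eq:small}
|N[K]|\le2^{O(\log^2r)}=O(s/r^2).
\end{equation}
Call components \emph{twins} if they have the same set of neighbors.
Let $\cK$ contain one component from each twin class. We claim that
\begin{equation}
\label{eq:twins}
\sum_{K\in\cK}|N(K)|=O(|B|+1).
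\end{equation}
Start with the edgeless graph $J$ on $B$ and scan $\cK$. Whenever
$N(K)$ contains two vertices not yet adjacent in $J$, \emph{use} $K$
to join one such pair. Contracting each used component into an end of
its edge shows that $J$ is a minor of $G$. So $O(|B|)$ components are
used. The sets $N(K)$ of the unused ones are distinct cliques of $J$.
There are $O(|B|+1)$ cliques, since a nonempty one consists of a
vertex and some of its later neighbors in a greedy order. Thus
$|\cK|=O(|B|+1)$. Contracting each member of $\cK$ to a vertex and
keeping $B$ now gives a minor with $O(|B|+1)$ vertices and at least
$\sum_{K\in\cK}|N(K)|$ edges. This proves~\eqref{eq:twins}.

Sort the components by their sorted neighbor lists, so that twins are
consecutive, and list their vertices component by component. Cut the
list into intervals of exactly $s$ vertices, dropping a shorter
remainder. Let $K'$ and $K''$ be the first and last components meeting
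an interval $P$. Only these two can stick out of $P$, and only their
twin classes can meet $P$ without lying inside it. Hence $N(P)$ is
covered by $N[K']$, $N[K'']$, and the sets $N(K)$ for those $K\in\cK$
whose whole class lies in $P$. There are at most $|U|/s$ intervals,
so~\eqref{eq:small} and~\eqref{eq:twins} give
\[
\sum_P|N(P)|=O(|U|/r^2+|N(U)|+1).
\]
Output the intervals with $|N(P)|\le s/r$. The others contain at most
$r\sum_P|N(P)|$ vertices. Adding $B$ and the remainder, and using
$r\le s$, gives the stated bound. Every step takes $O(|N[U]|)$ time.
\end{proof}

\subsection{The encoding algorithm}
\label{sec:encoding}

Let $G$ have $n\ge3$ vertices and $\eta(G)=O(1)$. The encoder labels
the vertices, writes their records, and compresses the records. Its
parameters are
\[
r_1=\lceil\log n\rceil^2,\qquad s_1=s(r_1),\qquad
r_2=\lceil\log s_1\rceil^2,\qquad s_2=s(r_2).
\]
We have $\log s_1=\Theta((\log\log n)^3)$ and
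$\log s_2=\Theta((\log\log\log n)^3)$. In particular,
\begin{equation}
\label{eq:tiny}
2^{O(s_2\log s_2)}=n^{o(1)}.
\end{equation}

\paragraph{Phase 1: labels}
If $G$ has no embedding, let $G^+=G$. Otherwise, let $\omega(e)$ be
the earlier end of each edge $e$ in a greedy order, so that $\omega$
maps $O(1)$ edges to each vertex. Form $G^+$ from $G$ by making
$\omega(e)$ and $\omega(e')$ adjacent whenever they are distinct and
$e$ and $e'$ are consecutive around some vertex. The graph $G^+$ has
bounded genus: subdivide every edge, join the midpoints of consecutive
edges across the face corner between them, and contract the midpoint
of each $e$ into $\omega(e)$. Thus $\eta(G^+)=O(1)$ in both cases.

Apply Lemma~\ref{lem:blocks} to $G^+$ with $U=V(G)$ and $r=r_1$. Call
the resulting sets \emph{large blocks}. They miss $O(n/r_1)$ vertices.
Apply the lemma to $G^+$ again with $r=r_2$ and $U$ equal to each
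large block in turn, obtaining the \emph{small blocks}. They miss
\[
O(s_1/r_2+r_2s_1/r_1+s_2)=O(s_1/r_2)
\]
vertices of each large block. Discard small blocks until every large
block has as many as the one with the fewest. This preserves the
bound. Label the vertices by $0,\ldots,n-1$ so that every block is an
interval, the large blocks come first, and the small blocks come first
within each large block.

It remains to fix the order inside a small block $P$. Number $N_G[P]$
by $1,2,\ldots$, beginning with the vertices of $P$. Write out the
attributes and adjacency lists of $G(P)$, with each list sorted or, if
there is an embedding, in clockwise order from its least entry. This
gives a string of $O(s_2)$ integers of value $O(s_2)$. The
\emph{shape} of $P$ is the lexicographically least such string over
all these numberings. It depends only on the isomorphism type of the
pair $(G(P),P)$. Fix a numbering that attains it, and label $P$ in
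that order.

To compute all shapes in $O(n)$ time, extract the graphs $G(P)$ in one
pass over the adjacency lists, write one string for each, and sort the
strings. Then try all numberings once for each distinct string, which
takes $n^{o(1)}$ time in total by~\eqref{eq:tiny}.

If $G$ has no embedding, define its rotation by sorting the edges
around each vertex by the label of the other end, with an outgoing
edge before its opposite. A \emph{corner} consists of a vertex and two
cyclically consecutive edges around it. It is \emph{broken} for a
block $P$ if exactly one of the two edges belongs to $G(P)$.

\begin{lemma}
\label{lem:corners}
Every large or small block $P$ has $O(|N_{G^+}(P)|)$ broken corners.
\end{lemma}

\begin{proof}
Suppose that no embedding is given. Broken corners occur only at
vertices of $N_G(P)$. There are at most two at each, because the
labels of $P$ form an interval. Now suppose that an embedding is
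given, and let a broken corner have edges $e$ in $G(P)$ and $e'$ not
in $G(P)$. Then $\omega(e')\notin P$. If $\omega(e)\notin P$, then
$\omega(e)\in N_G(P)$. Otherwise $\omega(e')\in N_{G^+}(P)$. So the
corner contains one of the $O(|N_{G^+}(P)|)$ edges that $\omega$ maps
into $N_{G^+}(P)$. Each edge lies in at most four corners.
\end{proof}

\paragraph{Phase 2: records}
A \emph{director} for a graph $H$ gives each vertex $u$ a set $D(u)$
of $O(1)$ edges incident to $u$, so that the following holds.
\begin{enumerate}[label=\emph{D:},ref=D]
\item\label{cond:D}
If $1\le d_H(u,v)\le t$, then some shortest path from $u$ to $v$ has
its first edge in $D(u)$ or its last edge in $D(v)$.
\end{enumerate}
In particular, every edge $uv$ belongs to $D(u)\cup D(v)$. The next
two lemmas are proved in~\S\ref{sec:paths}.

\begin{lemma}
\label{lem:director}
A director for a graph $H$ with $\eta(H)=O(1)$ can be computed in
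deterministic $O(|V(H)|)$ time.
\end{lemma}

Compute a director $D_G$ for $G$. For each small block $P$, compute a
director $D_P$ for $G(P)$ by running the algorithm on the shape of
$P$. Thus equal shapes receive equal directors. A \emph{step} in
$G(P)$ moves from a vertex $x$ to the other end of an edge of
$D_P(x)$, whatever the direction of that edge. \emph{Mark} the
vertices of $P$ that can be reached from $N_G(P)$ in at most $t$
steps. There are $O(|N_G(P)|)$ of them. Also mark every vertex that is
in no small block. Let $D(u)$ contain $D_P(u)$ if $u$ lies in the
small block $P$, together with $D_G(u)$ if $u$ is marked.

\begin{lemma}
\label{lem:glue}
$D$ is a director for $G$.
\end{lemma}

Write edges as ordered pairs of labels and compare them
lexicographically. The \emph{record} of a vertex $u$ consists of
\begin{itemize}
\item
its degree, in-degree, out-degree, and attribute, and its least
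incident edge, if any; and
\item
for each $e\in D(u)$ in increasing order, the edge $e$, its attribute,
and the edges just before and after $e$ around each of its two ends.
\end{itemize}
A record has $O(1)$ fields, and all records are computed in $O(n)$
time.

\paragraph{Phase 3: compression}
Let $P$ be a block whose vertices currently have the names
$x,\ldots,x+|P|-1$. Its \emph{exterior list} contains, once each, the
other vertex names that occur in the records of its vertices. To
\emph{localize} $P$, rewrite these records by replacing each name
$x+j$ in $P$ with $j$, and entry $j=0,1,\ldots$ of the exterior list
with $|P|+j$. Given $x$ and the list, a replacement can be undone in
$O(1)$ time. Localize each large block. Within the result, localize
each small block. The final array of $s_2$ records of a small block is
its \emph{content}.

A vertex in the exterior list of $P$ is in $N_G(P)$ or is an end of an
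edge of a broken corner. By Lemma~\ref{lem:corners}, the exterior list
of a block of size $s_i$ therefore has $O(s_i/r_i)$ entries. Degrees
in the block are less than $2s_i$, so each of its localized records
has $O(\log s_i)$ bits. The encoded string $X$ has five parts.
\begin{enumerate}[label=\emph{X\arabic*:},ref=X\arabic*]
\item\label{x:top}
The records of the vertices in no large block, and the exterior lists
of the large blocks.
\item\label{x:middle}
For each large block, the localized records of its vertices in no
small block, and the exterior lists of its small blocks.
\item\label{x:book}
A code book with one row for each shape that occurs. The row lists the
distinct contents of the small blocks of that shape.
\item\label{x:column}
For each small block, the column of its content in the code book.
\item\label{x:row}
For each small block, its row in the code book.
\end{enumerate}
Each part is stored as one or two rectangular arrays, with the entries
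of an array padded to the longest one. A header of $O(\log n)$ bits
holds $n$, the parameters, and all dimensions and field widths.
Localization takes linear time with a reusable scratch array, and
sorting identifies equal contents. So $X$ is computed in $O(n)$ time.

\paragraph{Encoding size}
Part~\ref{x:top} has $O((n/r_1)\log n)=o(n)$ bits.
Part~\ref{x:middle} has $O((n/r_2)\log s_1)=o(n)$ bits. Shapes and
contents have $O(s_2\log s_2)$ bits, so Part~\ref{x:book} has
$n^{o(1)}$ bits by~\eqref{eq:tiny}. The next lemma handles the other
two parts.

\begin{lemma}
\label{lem:count}
The code book has at most $2^{o(s_2)}$ columns. If $G$ belongs to a
slim class $\cC$, then the code book has at most
$|\cC_k|\cdot2^{o(s_2)}$ rows for some $k=s_2+o(s_2)$.
\end{lemma}

\begin{proof}
Let $b=s_2/r_2\ge1$, and note that $b\log s_2=o(s_2)$. Let $P$ be a
small block, so $|N_G(P)|\le|N_{G^+}(P)|\le b$.

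Call a vertex of $P$ \emph{irregular} if it is marked or is an end of
an edge of a corner broken for $P$. There are $O(b)$ irregular
vertices. The record of any other vertex of $P$ is the one obtained in
$G(P)$ alone from $D_P$ and the induced rotation. Hence the content of
$P$ is determined by its shape and the following $O(b\log s_2)$ bits:
\begin{itemize}
\item
the positions and localized records of the irregular vertices; and
\item
for each vertex of $N_G(P)$, its local name, if it has one, and the
rank of its label among the labels of $N_G[P]$.
\end{itemize}
Indeed, the shape determines $G(P)$, its equipment, and $D_P$. The
ranks determine the order of all labels in $N_G[P]$. This fixes the
order of the edges and, when no embedding is given, the induced
rotation. The bound on the columns follows.

By quasi-monotonicity, $G(P)=H-Z$ for some $H\in\cC$ and
$Z\subseteq V(H)$ with $|Z|=O(b)$. So $H\in\cC_k$ for one value
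$k=s_2+O(b)$ that serves all small blocks. The shape of $P$ is
determined by $H$ and its two vertex subsets $Z$ and $N_G(P)$. For
each $H$ there are $2^{O(b\log s_2)}$ choices of these subsets.
\end{proof}

The number $p$ of small blocks satisfies $ps_2=n-o(n)$. By
Lemma~\ref{lem:count}, Part~\ref{x:column} has $o(n)$ bits and
Part~\ref{x:row} has at most $p\log|\cC_k|+o(n)$ bits. Let $f$ be
continuous and super-additive with $\log|\cC_n|\le f(n)+o(f(n))$.
Since $\cC$ is nontrivial, $f(n)=\Omega(n)$. As $k\to\infty$ and
$pk=n+o(n)$, the length of $X$ is at most
\[
(1+o(1))\,p\,f(k)+o(n)\le(1+o(1))\,f(pk)+o(n)=f(n)+o(f(n)).
\]
The encoder never referred to $\cC$, so $X$ is $\cC$-succinct for
every slim class $\cC$ containing $G$.

\subsection{The decoding algorithm}
\label{sec:decoding}

The record of a vertex $u$ can be read from $X$ in $O(1)$ time.
Dividing $u$ by $s_1$, and the remainder by $s_2$, reveals which
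blocks contain $u$ and its positions in them. If $u$ is in no large
block, read its record from Part~\ref{x:top}. If it is in a large
block but no small block, read it from Part~\ref{x:middle}. Otherwise,
read it from the code-book entry specified by Parts~\ref{x:column}
and~\ref{x:row}. Then undo the localizations, of which there are at
most two, using the exterior lists.

Every edge is described in the record of one of its ends, along with
its attribute and its successors around both ends. So the decoder can
start at the least edge of each vertex and follow the rotation in
$O(1)$ time per edge. This recovers $G$ and its equipment in $O(n)$
time. The scheme is therefore $\cF$-optimal.

\section{The query algorithms}
\label{sec:query}

Each query only reads records. Section~\ref{sec:local} treats
Queries~\ref{q:vertex} and~\ref{q:edge}. Section~\ref{sec:paths}
treats Query~\ref{q:path} and supplies the two postponed proofs, which
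completes the proof of Theorem~\ref{thm:main}.

\subsection{Degree, adjacency, and neighbors}
\label{sec:local}

The record of $u$ answers Query~\ref{q:vertex}. For
Query~\ref{q:edge}, look for $uv$ in $D(u)\cup D(v)$. It is there
exactly when it is an edge, and the requested information is stored
with it. To list the neighbors of $u$, follow the rotation around $u$
once. Report $v$ on meeting $uv$, or on meeting $vu$ if $uv$ is not an
edge. This takes $O(1+|N_G(u)|)$ time.

\subsection{Bounded-distance shortest path}
\label{sec:paths}

To answer Query~\ref{q:path}, search recursively with an initial
budget of $t$. If $u=v$, return the trivial path. Otherwise, fail if
the budget is zero. If it is positive, lower it by one, and recurse on
$(x,v)$ for each edge $ux\in D(u)$ and on $(u,y)$ for each edge
$yv\in D(v)$. Extend each answer by the corresponding edge and return
a shortest result, failing if there is none. By Condition~\ref{cond:D}
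and induction, the search finds a shortest path exactly when
$d_G(u,v)$ is within the budget. Its depth and branching are $O(1)$,
and hence so is its running time.

\subsubsection{Proving Lemma~\ref{lem:director}}

\begin{proof}[Proof of Lemma~\ref{lem:director}]
For $j=1,\ldots,t$ we build a set $\cW_j$ of walks of length $j$ in
$H$. Each has distinct ends and is \emph{held} by exactly one of them,
and each ordered pair of ends has at most one walk in $\cW_j$. We
maintain the following conditions.
\begin{enumerate}[label=\emph{W\arabic*:},ref=W\arabic*]
\item\label{cond:inner}
Each vertex is an inner vertex of $O(1)$ walks of $\cW_j$.
\item\label{cond:hold}
Each vertex holds $O(1)$ walks of $\cW_j$.
\end{enumerate}
Let $\cW_1=E(H)$. For $j\ge2$, form all concatenations $QR$ of length
$j$ in which $Q,R\in\cW_1\cup\cdots\cup\cW_{j-1}$ are both held by the
\emph{junction}, the vertex where $Q$ ends and $R$ starts. Let $\cW_j$
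keep one of them for each ordered pair of distinct ends that arises.
By Condition~\ref{cond:hold} for the earlier sets, each vertex is the
junction of $O(1)$ concatenations, and each earlier walk takes part in
$O(1)$ of them. An inner vertex of $QR$ is the junction or an inner
vertex of $Q$ or $R$. Thus Condition~\ref{cond:inner} carries over to
$\cW_j$.

To choose the holders, for any $j\ge1$, let $J$ be the graph on $V(H)$
that joins the two ends of each walk of $\cW_j$. We show that $J$ is
sparse. Fix $S\subseteq V(H)$ and consider the walks of $\cW_j$ with
both ends in $S$. By Condition~\ref{cond:inner}, $O(|S|)$ of them have
an inner vertex in $S$. Each of the rest shares inner vertices with
$O(1)$ others, so a constant fraction of the rest have pairwise
disjoint sets of inner vertices. Contract each of these sets into the
start of its walk. This gives a minor of $H$ on $S$ with an edge for
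each chosen walk, and at most two walks give the same edge. Hence
$O(|S|)$ walks have both ends in $S$, and $J$ is sparse. Let each walk
be held by its earlier end in a greedy order of $J$. Then
Condition~\ref{cond:hold} holds. With bucket sorting to remove
duplicates, each of the $t$ stages takes linear time.

Let $D(u)$ consist of the first edges of the walks that $u$ holds and
that start at $u$, and the last edges of those that $u$ holds and that
end at $u$. Suppose that $1\le d_H(u,v)\le t$. Among all shortest
paths from $u$ to $v$, take one that splits into the fewest walks
$W_1,\ldots,W_m$ from $\cW_1\cup\cdots\cup\cW_t$. If $W_i$ and
$W_{i+1}$ were both held by their common end, then one walk with the
same ends and length as $W_iW_{i+1}$ could replace them, contrary to
the choice of $m$. So the $m-1$ common ends hold at most $m-1$ of the
$m$ walks. Therefore $u$ holds $W_1$ or $v$ holds $W_m$, which gives
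Condition~\ref{cond:D}.
\end{proof}

\subsubsection{Proving Lemma~\ref{lem:glue}}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Each $D(u)$ has $O(1)$ edges. Let $1\le d_G(u,v)\le t$. If both $u$
and $v$ are marked, then $D_G$ provides Condition~\ref{cond:D}.
Reversing all edges preserves directors and marks, so we may assume
that $u$ is an unmarked vertex of a small block $P$. Take a shortest
path from $u$ to $v$. If it stays in $P$, then
$d_{G(P)}(u,v)=d_G(u,v)$ and $D_P$ provides Condition~\ref{cond:D}.

Otherwise, let $x$ be its first vertex outside $P$. Then $x\in N_G(P)$
and $d_{G(P)}(u,x)=d_G(u,x)\le t$. It suffices to show that $D_P(u)$
contains the first edge of a shortest path from $u$ to $x$ in $G(P)$,
because such a path extends to a shortest path from $u$ to $v$ in $G$.
Suppose that it does not. By Condition~\ref{cond:D} for $D_P$, the set
$D_P(x)$ contains the last edge $x'x$ of such a path. If $x'\ne u$,
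then $D_P(u)$ contains no first edge of a shortest path from $u$ to
$x'$ in $G(P)$ either, so we can repeat the argument with $x'$. Each
repetition is one step and comes closer to $u$ by one. Thus $u$ is
reached from $x\in N_G(P)$ in at most $t$ steps, contradicting that
$u$ is unmarked.
\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

Theorem~\ref{thm:main} follows from the sparsity of minors, one
partition lemma applied at two scales, and a count of the distinct
blocks of records. The scheme also keeps the extensibility of Lu's.
The labels and Part~\ref{x:row} do not depend on $t$, and all other
parts have $o(n)$ bits. So a further distance bound is supported by
appending new versions of Parts~\ref{x:top}--\ref{x:column}, leaving
the existing string intact. The same works for any other records of
$O(1)$ fields that obey the size bounds of Phase~3 and the column
bound of Lemma~\ref{lem:count}.

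We have not tried to optimize the lower-order term or the constants,
which are large. It would be interesting to know whether a merging
rule as simple as that of Lemma~\ref{lem:stars} gives components of
size polynomial in $r$.

\begin{thebibliography}{99}
\small
\bibitem{AhoHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem{BlellochF}
G.~E. Blelloch and A.~Farzan.
Succinct representations of separable graphs.
In \emph{Proc.\ CPM}, 2010.

\bibitem{BonnetKLLM}
\'E.~Bonnet, T.~Korhonen, H.~Le, J.~Li, and T.~Masa\v{r}\'ik.
Separator theorem for minor-free graphs in linear time.
arXiv:2512.01587, 2025.

\bibitem{AleardiDS}
L.~Castelli Aleardi, O.~Devillers, and G.~Schaeffer.
Succinct representations of planar maps.
\emph{Theoretical Computer Science}, 408, 2008.

\bibitem{Chang}
Y.-J. Chang.
Efficient distributed decomposition and routing algorithms in
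minor-free networks and their applications.
In \emph{Proc.\ PODC}, 2023. arXiv:2304.04699.

\bibitem{CzygrinowHW}
A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak.
Fast distributed approximations in planar graphs.
In \emph{Proc.\ DISC}, 2008.

\bibitem{DvorakL}
Z.~Dvo\v{r}\'ak and A.~Lahiri.
Approximation schemes for bounded distance problems on fractionally
treewidth-fragile graphs.
arXiv:2105.01780, 2021.

\bibitem{ElberfeldKM}
M.~Elberfeld, F.~Kammer, and J.~Meintrup.
Space-efficient depth-first search via augmented succinct graph
encodings.
arXiv:2504.19547, 2025.

\bibitem{HeKL}
X.~He, M.-Y. Kao, and H.-I. Lu.
A fast general methodology for information-theoretically optimal
encodings of graphs.
\emph{SIAM Journal on Computing}, 30(3), 2000.

\bibitem{Jacobson}
G.~Jacobson.
Space-efficient static trees and graphs.
In \emph{Proc.\ FOCS}, 1989.

\bibitem{KowalikK}
\L.~Kowalik and M.~Kurowski.
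Oracles for bounded-length shortest paths in planar graphs.
\emph{ACM Transactions on Algorithms}, 2(3), 2006.

\bibitem{LangerRRS}
A.~Langer, F.~Reidl, P.~Rossmanith, and S.~Sikdar.
Linear kernels on graphs excluding topological minors.
arXiv:1201.2780, 2012.

\bibitem{LeviR}
R.~Levi and D.~Ron.
A quasi-polynomial time partition oracle for graphs with an excluded
minor.
arXiv:1302.3417, 2013.

\bibitem{Lu}
H.-I. Lu.
An optimal multiple-class encoding scheme for a graph of bounded
Hadwiger number.
arXiv:2307.01500, 2023.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Mathematische Annalen}, 174, 1967.

\bibitem{MatulaB}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{Journal of the ACM}, 30(3), 1983.

\bibitem{Meintrup}
J.~Meintrup.
Breadth-first search in succinct planar graphs.
arXiv:2607.06221, 2026.

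\bibitem{NesetrilO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez.
Grad and classes with bounded expansion II. Algorithmic aspects.
\emph{European Journal of Combinatorics}, 29(3), 2008.

\bibitem{ReedW}
B.~Reed and D.~R. Wood.
A linear-time algorithm to find a separator in a graph excluding a
minor.
\emph{ACM Transactions on Algorithms}, 5(4), 2009.
\end{thebibliography}

\end{document}
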